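\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dl}{\dim_{\mathrm{loc}}}
\newcommand{\udl}{\overline{\dim}_{\mathrm{loc}}}
\newcommand{\ldl}{\underline{\dim}_{\mathrm{loc}}}
\DeclareMathOperator{\tg}{tg}
\DeclareMathOperator{\spr}{sp}

\begin{document}
\title[Local Dimensions: A Short Proof]{A Short Proof of the Hare--Rutar Theorem on Local Dimensions of Self-similar Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
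\subjclass[2020]{28A80}
\keywords{self-similar measure, local dimension, finite neighbour condition, Lyapunov exponent}

\begin{abstract}
Hare and Rutar proved that the local dimensions of a self-similar measure on $\R$ with the finite neighbour condition form a finite union of compact intervals, provided that each loop class of the transition graph is simple or irreducible.
We give a short, self-contained proof of their theorem.
The limiting exponents of finite paths in a loop class fill an interval by a discrete intermediate value argument, which needs no irreducibility.
Each value in this interval is then attained by concatenating a single sequence of paths.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The rate at which a Borel probability measure $\mu$ on the line loses mass near a point $x$ of its support is recorded by the local dimension
\[
\dl\mu(x)=\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.
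\]
We are concerned with the set of values that it takes when $\mu$ is self-similar.

Under the open set condition, this set is a compact interval \cite{CM,Pat}.
Overlaps change the picture.
Hu and Lau \cite{HL} found an isolated local dimension for the threefold convolution of the Cantor measure, and Testud \cite{Tes} found measures whose local dimensions fill two disjoint intervals.
When the overlaps come in finitely many patterns, Feng \cite{F03} showed how to describe the measure by products of non-negative matrices.
Hare, Hare and Matthews \cite{HHM} sorted the patterns into loop classes and, under conditions on the support and the probabilities, obtained an interval of local dimensions from each class of positive type; see also \cite{HHN}.
The construction was extended to arbitrary contraction ratios in \cite{HHR,R23}.
It produces a directed \emph{transition graph}, and the \emph{finite neighbour condition} asks that this graph be finite.

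Assume this condition, and assume that every loop class is simple or irreducible.
Hare and Rutar \cite{HR} proved that the local dimensions and the upper local dimensions then form the same set, which is a union of compact intervals indexed by the non-degenerate loop classes.
Their argument adapts that of Feng \cite{F09}.
It defines the endpoints of each interval as limits of extremal growth rates, proves by a subadditivity theorem that these limits exist, and reaches the values in between by interleaving nearly extremal paths in prescribed proportions.
Rutar \cite{R21} went on to determine the multifractal spectrum in a similar setting, with more machinery.

In this paper we prove the full theorem of Hare and Rutar (Corollary~\ref{c:main}) without the subadditivity theorem and without the interleaving.
We begin with the set of \emph{all} limit points of the exponents of long finite paths in a loop class, which is compact by definition.
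Deleting the first edge of a path changes the norm of its matrix by a bounded factor.
Removing edges one at a time therefore shows that the set has no gaps.
After that, an intermediate value is no different from an endpoint: we take any sequence of paths whose exponents tend to it and join them end to end.
The existence of the limits that define the endpoints in \cite{HR} follows as a by-product.

Several ingredients are borrowed.
Joining paths through large matrix entries, and concatenating blocks of slowly growing length, are standard devices; see \cite{FL,F09,HR}.
The passage from paths to points follows the outline of \cite{HR}, including the idea of repeatedly inserting a fixed path to keep a point away from the ends of its net intervals.
The formula for periodic points is known \cite{HHM,HHN,R23}.
We prove what we need of each.

\subsection{Organization of the paper}
Section~\ref{s:mps} treats matrix products along a graph and contains the two main steps, Propositions~\ref{p:interval} and~\ref{p:attain}.
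Section~\ref{s:ifs} recalls how an iterated function system gives rise to such a graph.
In Section~\ref{s:dims} we compare balls with net intervals and deduce the theorem.
Section~\ref{s:example} gives an example that separates the two main steps.

\subsection{A question}
Hare and Rutar ask whether their theorem survives without irreducibility.
We do not settle this.
Our proof uses irreducibility only to attain the values, so every upper local dimension lies in one of the intervals in any case.

\subsection{Notation}
Balls $B(x,r)$ are closed.
We write $|\Delta|$ for the length of an interval $\Delta$ and $\Delta^\circ$ for its interior.
For a non-negative matrix $M$, the norm $\norm{M}$ is the sum of the entries, and $\spr M$ is the spectral radius when $M$ is square.
The relation $a\asymp b$ means that $a/b$ lies between two positive constants.

\section{Matrix product systems and their Lyapunov exponents}\label{s:mps}
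\subsection{Basic definitions}
A \emph{matrix product system} is a finite directed graph, with loops and multiple edges allowed, carrying the following data.
Each vertex $v$ has a dimension $d(v)\geq1$.
Each edge $e$ from $v$ to $w$ has a weight $W(e)\in(0,1)$ and a non-negative $d(v)\times d(w)$ matrix $T(e)$.
We assume that \emph{every column of every $T(e)$ has a positive entry}; this is automatic in the application.

For a finite path $\eta=e_1\cdots e_n$ with $n\geq1$, put $|\eta|=n$ and
\[
W(\eta)=W(e_1)\cdots W(e_n),\qquad T(\eta)=T(e_1)\cdots T(e_n),\qquad
\lambda(\eta)=\frac{\log\norm{T(\eta)}}{\log W(\eta)}.
\]
If $\gamma$ is an infinite path, $\gamma|n$ denotes its first $n$ edges.
Its \emph{Lyapunov exponent} is $\lambda(\gamma)=\lim_n\lambda(\gamma|n)$, when the limit exists.

Given a target value $\alpha\in\R$, we measure the deviation of a finite path from it by
\[
F(\eta)=\log\norm{T(\eta)}-\alpha\log W(\eta)=(\alpha-\lambda(\eta))\,|\log W(\eta)|.
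\]
Since $|\log W(\eta)|\asymp|\eta|$, along any sequence of paths with $|\eta|\to\infty$ we have $\lambda(\eta)\to\alpha$ if and only if $F(\eta)=o(|\eta|)$.
There is a constant $C$, depending only on $\alpha$ and the system, such that
\begin{equation}\label{e:F}
F(\eta\zeta)\leq F(\eta)+F(\zeta),\qquad |F(e\eta)-F(\eta)|\leq C,\qquad |F(\eta)|\leq C|\eta|
\end{equation}
whenever $\eta\zeta$ and $e\eta$ are paths and $e$ is an edge.
The first inequality is submultiplicativity of the norm.
The second holds because $\norm{T(e)M}/\norm{M}$ lies between the smallest and largest column sums of $T(e)$, which are positive.
The third follows from the second by induction.
In particular, $\lambda$ is bounded on finite paths, and deleting an initial segment of $\gamma$ does not change the limit points of $\lambda(\gamma|n)$.

\begin{lemma}\label{l:sub}
Let $\gamma$ be an infinite path and $(n_k)$ an increasing sequence with $n_{k+1}/n_k\to1$.
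If $\lambda(\gamma|n_k)\to\alpha$, then $\lambda(\gamma)=\alpha$.
\end{lemma}
\begin{proof}
For $n_k\leq n\leq n_{k+1}$, \eqref{e:F} gives
\[
F(\gamma|n_{k+1})-C(n_{k+1}-n_k)\leq F(\gamma|n)\leq F(\gamma|n_k)+C(n_{k+1}-n_k),
\]
and both bounds are $o(n)$.
\end{proof}

For a cycle $\theta$, write $\overline\theta=\theta\theta\cdots$.
By the lemma and the spectral radius formula, every eventually periodic path has an exponent:
\begin{equation}\label{e:per}
\lambda(\eta\overline\theta)=\lambda(\overline\theta)=\frac{\log\spr T(\theta)}{\log W(\theta)}.
\end{equation}

\subsection{The interval of a loop class}
\begin{definition}
A \emph{loop class} (a \emph{maximal loop class} in \cite{HR}) is a strongly connected component $\LL$ of the graph which contains an edge.
\begin{enumerate}
\item[(i)] It is \emph{simple} if it consists of a single cycle, that is, each of its vertices has exactly one outgoing edge in $\LL$.
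\item[(ii)] It is \emph{irreducible} if, for all vertices $v,w$ of $\LL$ and all $i\leq d(v)$ and $j\leq d(w)$, some path $\nu$ in $\LL$ from $v$ to $w$ has $T(\nu)_{ij}>0$.
\end{enumerate}
\end{definition}

To a loop class $\LL$ we attach the non-empty compact set
\[
I(\LL)=\bigcap_{N\geq1}\overline{\{\lambda(\eta):\eta\text{ is a path in }\LL,\ |\eta|\geq N\}},
\]
and we write $\alpha_{\min}(\LL)$ and $\alpha_{\max}(\LL)$ for its least and greatest elements.
Every infinite path $\gamma$ is eventually in exactly one loop class $\LL$, and all limit points of $\lambda(\gamma|n)$ then lie in $I(\LL)$.
If $\LL$ is simple with cycle $\theta$, each path in $\LL$ is a prefix of one of the finitely many tails of $\overline\theta$, so $I(\LL)=\{\lambda(\overline\theta)\}$.

\begin{proposition}\label{p:interval}
For every loop class, $I(\LL)=[\alpha_{\min}(\LL),\alpha_{\max}(\LL)]$.
\end{proposition}
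\begin{proof}
Let $\alpha_{\min}(\LL)<\alpha<\alpha_{\max}(\LL)$ and $N\geq1$.
By the first inequality, some path $\psi$ in $\LL$ has $|\psi|\geq N$ and $F(\psi)>0$.
By the second, $F$ is unbounded below on paths in $\LL$.
Any path $\phi$ in $\LL$ can be joined to $\psi$ by a path $\nu$ in $\LL$ of bounded length, and $F(\phi\nu\psi)\leq F(\phi)+C|\nu|+F(\psi)$.
We may therefore choose $\phi$ so that $F(\phi\nu\psi)<0$.

Now delete edges from the front of $\phi\nu\psi$, one at a time, until only $\psi$ remains.
The value of $F$ passes from negative to positive in steps of size at most $C$.
Hence some path $\eta$ met on the way has $|F(\eta)|\leq C$, and $|\eta|\geq N$.
As $N$ was arbitrary, $\alpha\in I(\LL)$.
\end{proof}

\subsection{Attainable exponents in irreducible loop classes}
\begin{proposition}\label{p:attain}
Let $\LL$ be irreducible, let $\alpha\in I(\LL)$, and let $\xi$ be a finite path in $\LL$.
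There are an infinite path $\gamma$ in $\LL$ with $\lambda(\gamma)=\alpha$ and an increasing sequence $(n_k)$ with $n_{k+1}/n_k\to1$ such that each $\gamma|n_k$ is followed in $\gamma$ by $\xi$.
\end{proposition}
\begin{proof}
Fix a positive entry of $T(\xi)$ and apply irreducibility on each side of it.
For all $v,w,i,j$ as in the definition, this gives a path $\nu$ in $\LL$ from $v$ to $w$ which contains $\xi$ and has $T(\nu)_{ij}>0$.
Fix one such \emph{connector} for each of the finitely many choices.
Given paths $\eta,\zeta$ in $\LL$, join them by the connector for which $i$ is a column of $T(\eta)$ with largest sum and $j$ is a row of $T(\zeta)$ with largest sum.
Then
\[
\frac{T(\nu)_{ij}}{d(v)d(w)}\leq\frac{\norm{T(\eta\nu\zeta)}}{\norm{T(\eta)}\,\norm{T(\zeta)}}\leq\norm{T(\nu)},
\]
so that, uniformly in $\eta$ and $\zeta$,
\begin{equation}\label{e:join}
F(\eta\nu\zeta)=F(\eta)+F(\zeta)+O(1).
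\end{equation}

Since $\alpha\in I(\LL)$, there are paths $\eta_k$ in $\LL$ with $|\eta_k|\to\infty$ and $F(\eta_k)=o(|\eta_k|)$.
After repeating each term as many times as the next term has edges, we also have $|\eta_k|=O(k)$.
Put $\gamma_1=\eta_1$ and $\gamma_{k+1}=\gamma_k\nu_k\eta_{k+1}$, with the connector $\nu_k$ chosen as in \eqref{e:join}, and let $\gamma$ be the resulting infinite path.
As $|\eta_k|\to\infty$, we have $k=o(|\gamma_k|)$.
Therefore
\[
F(\gamma_k)=\sum_{j\leq k}F(\eta_j)+O(k)=o(|\gamma_k|),\qquad
|\gamma_{k+1}|-|\gamma_k|=O(k)=o(|\gamma_k|),
\]
and $\lambda(\gamma)=\alpha$ by Lemma~\ref{l:sub}.
The copy of $\xi$ in $\nu_k$ is preceded by $n_k=|\gamma_k|+O(1)$ edges, so $n_{k+1}/n_k\to1$.
\end{proof}

\begin{remark}\label{r:ends}
Let $\Sigma_t$ be the set of paths in $\LL$ whose weight first falls below $t$ at their last edge.
In \cite{HR}, the endpoints are defined as
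\[
\lim_{t\to0}\min_{\eta\in\Sigma_t}\frac{\log\norm{T(\eta)}}{\log t}
\qquad\text{and}\qquad
\lim_{t\to0}\max_{\eta\in\Sigma_t}\frac{\log\norm{T(\eta)}}{\log t}.
\]
If $\LL$ is simple or irreducible, these limits exist and equal our $\alpha_{\min}(\LL)$ and $\alpha_{\max}(\LL)$.
Indeed, $W(\eta)\asymp t$ on $\Sigma_t$, so all limit points of the minimum and of the maximum lie in $I(\LL)$.
On the other hand, each endpoint of $I(\LL)$ is the exponent of an infinite path in $\LL$, and that path has a prefix in $\Sigma_t$ for every $t<1$.
\end{remark}

\section{The matrix product system of an iterated function system}\label{s:ifs}
The construction in this section is that of \cite{R23}, which builds on \cite{F03,HHR}.
We include the brief verifications.

\subsection{Net intervals and the transition graph}
Fix maps $S_i(x)=r_ix+a_i$ with $0<|r_i|<1$ and probabilities $p_i>0$, for $1\leq i\leq m$.
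The \emph{self-similar measure} is the probability measure satisfying $\mu=\sum_ip_i\,\mu\circ S_i^{-1}$, and its support $K$ satisfies $K=\bigcup_iS_i(K)$.
As usual, we assume that $K$ is not a singleton and normalize its convex hull to be $[0,1]$.
Then $\mu$ has no atoms, so $K$ has no isolated points.

For a word $\sigma=i_1\cdots i_n$, let $S_\sigma=S_{i_1}\circ\cdots\circ S_{i_n}$, and let $r_\sigma$ and $p_\sigma$ be the corresponding products.
Let $\Lambda_t$ be the set of words $\sigma$ with $|r_\sigma|<t$ which have no proper prefix with this property.
For $t>1$, it contains only the empty word.
The \emph{cut points} of generation $t$ are the points $S_\sigma(0)$ and $S_\sigma(1)$ with $\sigma\in\Lambda_t$.
They lie in $K$, and they remain cut points as $t$ decreases, because $0$ and $1$ are the extreme points of $K$.
A \emph{net interval} of generation $t$ is a closed interval between consecutive cut points of that generation whose interior meets $K$.
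We always regard it together with its generation.

Let $\Delta$ be such an interval, and let $h_\Delta$ be the increasing affine map of $[0,1]$ onto $\Delta$.
A word $\sigma\in\Lambda_t$ with $S_\sigma(K)\cap\Delta^\circ\neq\emptyset$ is said to \emph{generate} the \emph{neighbour} $h_\Delta^{-1}\circ S_\sigma$ of $\Delta$.
Write $\V(\Delta)$ for the set of neighbours and $\tg(\Delta)$ for the largest $|r_\sigma|$ among the generating words.
The \emph{children} of $\Delta$ are the net intervals of generation $\tg(\Delta)$ which it contains.

In the generations $s$ with $\tg(\Delta)<s\leq t$, neither $\Delta$ nor its generating words change.
Thus every net interval is reached from $[0,1]$ by passing to children.
At generation $\tg(\Delta)$, a generating word $\sigma$ is replaced by $\sigma1,\ldots,\sigma m$ if $|r_\sigma|=\tg(\Delta)$, and is kept otherwise.
In the coordinate given by $h_\Delta$, this operation involves only $\V(\Delta)$.
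Hence $\V(\Delta)$ determines the relative positions of the children $\Delta'$ in $\Delta$, their neighbour sets, and the ratios $\tg(\Delta')/\tg(\Delta)$.
This is \cite[Theorem~2.8]{R23}.

\begin{definition}
The \emph{transition graph} has the neighbour sets as its vertices.
From the vertex $\V(\Delta)$ there is one edge $e$ for each child $\Delta'$ of $\Delta$.
It ends at $\V(\Delta')$ and has weight $W(e)=\tg(\Delta')/\tg(\Delta)$.
The \emph{finite neighbour condition} holds if this graph is finite.
\end{definition}

We assume this condition from now on.
A path is \emph{rooted} if it starts at $\V([0,1])=\{\mathrm{id}\}$.
A finite rooted path $\eta$ selects a net interval $\Delta(\eta)$, and the relative position of $\Delta(\eta\zeta)$ in $\Delta(\eta)$ depends only on $\zeta$.

\subsection{Transition matrices}
Let $e$ be the edge from $\Delta$ to a child $\Delta'$.
Let $f\in\V(\Delta)$ be generated by $\sigma$, and let $g\in\V(\Delta')$.
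Define $T(e)_{fg}$ as the sum of $p_\omega$ over the words $\omega$ for which $\sigma\omega$ generates $g$.
Here $\omega$ is a single letter or, if $\sigma$ is kept, the empty word, for which $p_\omega=1$.
By the description above, $T(e)$ depends only on $e$.
Every word generating a neighbour of $\Delta'$ extends one generating a neighbour of $\Delta$, so each column of $T(e)$ has a positive entry.
The transition graph is therefore a matrix product system.

\begin{proposition}[\cite{R23}]\label{p:code}
For finite rooted paths $\eta$, we have $|\Delta(\eta)|\asymp W(\eta)$ and $\mu(\Delta(\eta))\asymp\norm{T(\eta)}$.
\end{proposition}
\begin{proof}
Write $\Delta=\Delta(\eta)$ and let $t$ be its generation.
The product $W(\eta)$ telescopes to $\tg(\Delta)$, and $\tg(\Delta)/|\Delta|$ depends only on $\V(\Delta)$.
This proves the first claim.

By induction, the entry $T(\eta)_f$ of the row vector $T(\eta)$ is the sum of $p_\sigma$ over the words generating $f$.
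Since $\mu=\sum_{\sigma\in\Lambda_t}p_\sigma\,\mu\circ S_\sigma^{-1}$ and $\mu$ has no atoms,
\[
\mu(\Delta)=\sum_{f\in\V(\Delta)}T(\eta)_f\,\mu\bigl(f^{-1}((0,1))\bigr).
\]
There are finitely many neighbours $f$ in all, and each has $\mu(f^{-1}((0,1)))>0$ because $f(K)$ meets $(0,1)$.
\end{proof}

For an infinite rooted path $\gamma$, the intervals $\Delta(\gamma|n)$ shrink to a point $x\in K$, and we say that $\gamma$ \emph{represents} $x$.
If $K$ accumulates at $x$ from the right, we obtain a representation by always choosing the child which contains $[x,x+\epsilon]$ for some $\epsilon>0$.
The same applies on the left, so every $x\in K$ has a representation.
If $x$ is not a cut point, it is interior to every $\Delta(\gamma|n)$ and its representation is unique.
If $x$ is a cut point, it is an endpoint of $\Delta(\gamma|n)$ for all large $n$.
We write $K_\LL$ for the set of points having a representation which is eventually in $\LL$.

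\section{Sets of local dimensions}\label{s:dims}
\subsection{Local dimensions and Lyapunov exponents}
The upper and lower local dimensions $\udl\mu(x)$ and $\ldl\mu(x)$ are the upper and lower limits of $\log\mu(B(x,r))/\log r$ as $r\to0$.

Let $\gamma$ represent $x$, and write $\Delta_n=\Delta(\gamma|n)$.
By Proposition~\ref{p:code},
\begin{equation}\label{e:ratio}
|\Delta_{n+1}|\asymp|\Delta_n|,\qquad -\log|\Delta_n|\asymp n,\qquad
\frac{\log\mu(\Delta_n)}{\log|\Delta_n|}=\lambda(\gamma|n)+o(1)
\end{equation}
for large $n$.
Call an increasing sequence $(n_k)$ \emph{central} if, for some $c>0$, we have $B(x,c|\Delta_{n_k}|)\subseteq\Delta_{n_k}$ for all $k$.

\begin{lemma}\label{l:compare}
Suppose that $(n_k)$ is central. Then
\[
\liminf_n\lambda(\gamma|n)\leq\udl\mu(x)\leq\limsup_n\lambda(\gamma|n).
\]
If in addition $n_{k+1}/n_k\to1$ and $\lambda(\gamma)$ exists, then $\dl\mu(x)=\lambda(\gamma)$.
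\end{lemma}
\begin{proof}
If $|\Delta_n|\leq r<|\Delta_{n-1}|$, then $\Delta_n\subseteq B(x,r)$ and $r\asymp|\Delta_n|$.
With \eqref{e:ratio}, this gives the upper bound.
Next put $\rho_k=c|\Delta_{n_k}|$, so that
\begin{equation}\label{e:inside}
\mu(B(x,r))\leq\mu(\Delta_{n_k})\qquad\text{for }r\leq\rho_k.
\end{equation}
Taking $r=\rho_k$ gives the lower bound.
If $n_{k+1}/n_k\to1$, then $\log(\rho_k/\rho_{k+1})=O(n_{k+1}-n_k)=o(|\log\rho_k|)$.
Applying \eqref{e:inside} with $\rho_{k+1}<r\leq\rho_k$ then shows that $\ldl\mu(x)\geq\liminf_n\lambda(\gamma|n)$.
\end{proof}

\begin{lemma}\label{l:generic}
If $x\in K_\LL$ is not a cut point, then $\udl\mu(x)\in I(\LL)$.
\end{lemma}
\begin{proof}
As the graph is finite, there is $c>0$ such that, for every net interval $\Delta$, distinct points among the endpoints of $\Delta$ and of its children are at least $2c|\Delta|$ apart.
Suppose that for all large $n$, some endpoint $z_n$ of $\Delta_n$ satisfies $|x-z_n|<c|\Delta_n|$.
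Then $|z_n-z_{n+1}|<2c|\Delta_n|$, so $z_n=z_{n+1}$.
As $z_n\to x$, this makes $x$ a cut point, contrary to assumption.
Hence there is a central sequence.
By Lemma~\ref{l:compare}, $\udl\mu(x)$ lies between two points of $I(\LL)$, which is an interval by Proposition~\ref{p:interval}.
\end{proof}

\begin{lemma}\label{l:periodic}
Suppose that $x$ is a cut point, or that $x\in K_\LL$ for a simple loop class $\LL$.
Then $\dl\mu(x)$ exists and equals $\lambda(\gamma)$ for some representation $\gamma$ of $x$.
\end{lemma}
\begin{proof}
If $x$ is not a cut point, its representation has the form $\gamma=\eta\overline\theta$.
The relative position of $x$ in $\Delta(\eta\theta^k)$ is interior and independent of $k$.
So $n_k=|\eta|+k|\theta|$ is central, and the claim follows from \eqref{e:per} and Lemma~\ref{l:compare}.

Now let $x$ be a cut point.
If $K$ accumulates at $x$ from the right, the corresponding representation $\gamma$ has $\Delta_n=[x,x+|\Delta_n|]$ for large $n$.
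From then on $\gamma$ always selects the leftmost child, so each edge is determined by its source.
Thus $\gamma$ is eventually periodic, and \eqref{e:per} and \eqref{e:ratio} give $\mu([x,x+r])=r^{\lambda(\gamma)+o(1)}$.
If $K$ does not accumulate at $x$ from the right, then $\mu([x,x+r])=0$ for small $r$.
The same holds on the left.
Adding the two sides, $\dl\mu(x)$ exists and is the least of the one or two exponents which occur.
\end{proof}

\subsection{Attainable local dimensions}
\begin{theorem}\label{t:realize}
Let $\LL$ be irreducible and not simple.
For each $\alpha\in I(\LL)$ there is $x\in K_\LL$, not a cut point, with $\dl\mu(x)=\alpha$.
\end{theorem}
\begin{proof}
Some vertex $v$ has two outgoing edges in $\LL$, so there are cycles $\theta_1,\theta_2$ at $v$ with different first edges.
In a net interval with neighbour set $v$, the four paths $\theta_i\theta_j$ select four subintervals with disjoint interiors.
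At most two of these contain an endpoint of the original interval.
Hence one of the paths, say $\xi$, selects a subinterval of its interior.

Take $\gamma$ and $(n_k)$ from Proposition~\ref{p:attain} for this $\xi$, and let $\zeta$ be a rooted path ending where $\gamma$ begins.
Then $\lambda(\zeta\gamma)=\alpha$.
The point $x$ represented by $\zeta\gamma$ lies in $\Delta(\zeta(\gamma|n_k)\xi)$, which has a fixed relative position in the interior of $\Delta(\zeta(\gamma|n_k))$.
So $x$ is not a cut point and the sequence $(|\zeta|+n_k)$ is central.
Lemma~\ref{l:compare} gives $\dl\mu(x)=\alpha$.
\end{proof}

\begin{definition}[\cite{HR}]
A loop class $\LL$ is \emph{degenerate} if it is simple, with cycle $\theta$, and no $x\in K_\LL$ has $\dl\mu(x)=\lambda(\overline\theta)$.
\end{definition}

We can now prove the theorem of Hare and Rutar.
By Remark~\ref{r:ends}, its intervals are exactly those of \cite{HR}.

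\begin{corollary}\label{c:main}
Let $\mu$ be a self-similar measure on $\R$ whose iterated function system satisfies the finite neighbour condition, and suppose that every loop class is simple or irreducible.
Then
\[
\{\udl\mu(x):x\in K\}=\{\dl\mu(x):x\in K\}=\bigcup_{\LL}\,[\alpha_{\min}(\LL),\alpha_{\max}(\LL)],
\]
where the union is over the non-degenerate loop classes.
\end{corollary}
\begin{proof}
The interval belonging to $\LL$ is $I(\LL)$, by Proposition~\ref{p:interval}.
If $\LL$ is non-degenerate, each point of $I(\LL)$ is a local dimension: by Theorem~\ref{t:realize} if $\LL$ is not simple, and by definition if it is.
Every local dimension is an upper local dimension, so it remains to show that $\udl\mu(x)$ lies in the union for each $x\in K$.

If Lemma~\ref{l:periodic} applies to $x$, then $\dl\mu(x)=\lambda(\gamma)\in I(\LL)$, where $\gamma$ represents $x$ and is eventually in $\LL$.
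This class is non-degenerate, since $x$ itself is the required point when $\LL$ is simple.
Otherwise $x$ is not a cut point and belongs to $K_\LL$ for a class $\LL$ which is not simple, and Lemma~\ref{l:generic} applies.
\end{proof}

\begin{remark}
The statement of \cite{HR} for a single class also follows.
Let $\LL$ be irreducible and not simple, and consider the points of $K_\LL$ which have only one representation.
By Lemmas~\ref{l:generic} and~\ref{l:periodic} and Theorem~\ref{t:realize}, their local dimensions and their upper local dimensions both form exactly the interval $I(\LL)$.
\end{remark}

\section{An example without irreducibility}\label{s:example}
Proposition~\ref{p:interval} holds for every loop class, but Proposition~\ref{p:attain} does not.
Let $\LL$ have one vertex and two loops $e_1,e_2$, each of weight $1/2$, with
\[
T(e_1)=\begin{pmatrix}1&0\\0&1/2\end{pmatrix},\qquad
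T(e_2)=\begin{pmatrix}0&0\\1/2&1/2\end{pmatrix}.
\]
Since $T(e_1)T(e_2)=T(e_2)^2=T(e_2)/2$, a path of length $n$ whose last $e_2$ is in position $j$ has norm comparable to $2^{-j}$, where $j=0$ if there is no $e_2$.
Its exponent is $j/n+O(1/n)$, so $I(\LL)=[0,1]$.
However, an infinite path with finitely many $e_2$ has exponent $0$, and one with infinitely many has exponent $1$ if it has an exponent at all.
Only the two endpoints are attained.
This example is purely symbolic, and we do not claim that it arises from an iterated function system.

\end{document}
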